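\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Large Deviations of the $\boldsymbol{\Phi^4_3}$ Measure\\ via a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
As the temperature tends to zero, the $\Phi^4_3$ measure on the torus satisfies a large deviation principle (LDP) governed by the classical action. Barashkov proved this by a variational method, and Klose and Mayorcas proved it by stochastic quantisation. We give a short proof based on correlation inequalities. Its main step is a finite-dimensional maximum principle, which shows that the mean of the lattice field in an external source solves the classical field equation up to an explicit error. The divergent counterterm does not appear in this estimate. The LDP then follows from the G\"artner--Ellis theorem. The proof also determines the Laplace transform of the measure up to a bounded factor.
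\end{abstract}

\noindent\emph{Key words and phrases.} $\Phi^4_3$ Measure, Large Deviations, Correlation Inequalities, Maximum Principle

\smallskip
\noindent\emph{2020 Mathematics Subject Classification.} Primary: 60F10, Secondary: 81T08, 82B20

\section{Introduction}

Fix a mass $m>0$ and let $\T^3=(\R/\Z)^3$. The $\Phi^4_3$ measure at temperature $\eps>0$ is formally
\begin{equation}\label{eq:formal}
\mu_\eps(\mathrm{d}\phi)\propto e^{-\sS(\phi)/\hbar}\dd\phi,\qquad
\sS(\phi)=\int_{\T^3}\Big(\frac12|\nabla\phi|^2+\frac{m^2}{2}\phi^2+\frac14\phi^4\Big)\dd x,\qquad
\hbar=\frac{\eps^2}{2}.
\end{equation}
With this value of $\hbar$, it is the equilibrium of the Langevin dynamics of $\sS$ driven by $\eps$ times a space-time white noise. Its samples are distributions, so \eqref{eq:formal} has to be regularised and renormalised.

\paragraph{Construction of the Measure.}
We use the lattice construction of Brydges, Fr\"ohlich and Sokal~\cite{BFS83b}. For $N\ge3$, let $\T_N=(N^{-1}\Z/\Z)^3$. On this lattice we write
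\[
\int f=N^{-3}\sum_{x}f(x),\qquad \delta_y=N^3\mathbf 1_{\{y\}},\qquad
Af(x)=m^2f(x)+N^2\sum_{y\sim x}\big(f(x)-f(y)\big),
\]
and we let $C=A^{-1}\delta_0$ be the Green function. The lattice measure on $\R^{\T_N}$ is
\begin{equation}\label{eq:lattice}
\mu_{\eps,N}(\mathrm{d}\phi)\propto\exp\Big(-\frac1\hbar\int\Big(\frac12\phi A\phi+\frac14\phi^4+\frac r2\phi^2\Big)\Big)\dd\phi,
\end{equation}
with the counterterm
\begin{equation}\label{eq:counter}
r=-3\hbar\,C(0)+6\hbar^2\int C^3+\sigma,\qquad |\sigma|\le c_*\hbar .
\end{equation}
The first two terms diverge like $N$ and $\log N$. The number $\sigma=\sigma(\eps,N)$ is arbitrary, subject to the stated bound with a fixed constant $c_*$. It allows for different conventions about the finite part of the counterterm.

From now on, $\mu_\eps$ denotes any limit point of $\mu_{\eps,N}$. By this we mean a probability measure on distributions on $\T^3$ such that, along some sequence $N\to\infty$, the law of $\int h\phi$ under $\mu_{\eps,N}$ converges to that of $\phi(h)$ under $\mu_\eps$ for every $h\in C^\infty(\T^3)$. By a theorem of Hairer and Matetski~\cite{HM18a}, for small $\eps$ the invariant measure of the renormalised Langevin dynamics is such a limit point. That invariant measure is the one studied by Klose and Mayorcas~\cite{KM24}; we match the normalisations in Appendix~\ref{app:dynamics}.

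\subsection{Main Result and Discussion}

Let $\CC^\alpha$ be the H\"older--Besov space on $\T^3$, and set $\sS=+\infty$ outside $H^1(\T^3)$. We prove the following statement, which contains \cite[Thm.~1.1]{KM24}, where $\alpha\in(-\frac23,-\frac12)$.

\begin{theorem}[LDP for the $\Phi^4_3$ measure]\label{thm:main}
Let $\alpha<-\frac12$. For small $\eps$ one has $\mu_\eps(\CC^\alpha)=1$, and the LDP holds on $\CC^\alpha$ at speed $\eps^2$ with the good rate function $2\sS$:
\begin{enumerate}[label=(\roman*)]
\item $\sS\not\equiv+\infty$, and its sublevel sets are compact in $\CC^\alpha$, so that it is lower semicontinuous;
\item $\displaystyle\liminf_{\eps\to0}\eps^2\log\mu_\eps(O)\ge-\inf_O2\sS$ whenever $O\subset\CC^\alpha$ is open;
\item $\displaystyle\limsup_{\eps\to0}\eps^2\log\mu_\eps(F)\le-\inf_F2\sS$ whenever $F\subset\CC^\alpha$ is closed.
\end{enumerate}
\end{theorem}

\paragraph{Earlier Proofs.}
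We know of two. The first, by Barashkov~\cite[Thm.~2.40]{Bar22}, establishes the equivalent Laplace principle. It uses the method of Barashkov and Gubinelli~\cite{BG20}, in which the Bou\'e--Dupuis formula leads to a stochastic control problem that is renormalised by paracontrolled analysis.

The second, by Klose and Mayorcas~\cite{KM24}, works with the dynamics and rests on the theory of regularity structures~\cite{Hai14}. It makes the pathwise LDP of Hairer and Weber~\cite{HW15} locally uniform in the initial condition, and derives tail bounds from the a priori estimates of Moinat and Weber~\cite{MW20}. It then passes to the invariant measure through an analysis of the quasi-potential and of excursions. Bai, Feng and Zhao~\cite{BFZ26} have recently given an abstract criterion that shortens arguments of this last kind. Their criterion still takes a uniform pathwise LDP and stationary tail bounds as inputs.

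The proof below involves no stochastic process and no paraproduct, and it does not construct any renormalised power of the field.

\paragraph{Strategy of Proof.}
Since $\sS$ is strictly convex, it suffices to find the asymptotics of the Laplace transform of $\mu_\eps$. The logarithmic derivative of this transform is the mean $u$ of the field in an external source $h$. We therefore have to show that $Au+u^3\approx h$ for small $\hbar$, uniformly in $N$. Integration by parts gives
\[
Au+ru+\av{\phi^3}=h,
\]
and the difficulty is that $ru$ and $\av{\phi^3}$ both diverge with $N$.

We estimate neither term. Instead, we add a site-dependent mass $V\ge0$ and regard $u$ as a function of both $x$ and $V$. The identity then becomes $\LL u=h-u^3+O(\hbar)$, where $\LL$ is a linear operator that contains all the divergent terms and does not depend on $h$. This operator obeys a maximum principle, and the two-point function $G$ at $h=0$ is a fundamental solution for it. Comparison gives $u=G*(h-u^3)+O(\hbar)$. The value of the counterterm is needed only to show that $G$ is close to $C$, which is the estimate by which the measure was constructed in~\cite{BFS83b}.

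Besides textbook facts, we quote two inequalities for spin systems on a finite graph. One is the Ding--Song--Sun inequality~\cite{DSS23}, stated in Lemma~\ref{lem:dss}; see also the recent proofs in~\cite{ABBD26,Ho26}. The other is the skeleton inequality of~\cite{BFS83a,BFS83b}, stated in~\eqref{eq:skeleton}. Both hold in every dimension and for every value of $r$.

\paragraph{Origin of the Ideas.}
Bauerschmidt and Dagallier~\cite{BD24} combined the same two inequalities to prove a log-Sobolev inequality for $\Phi^4_3$, and theirs is the closest work in method. The operator $\LL$ is the differential form of the random walk representation of Symanzik and of Brydges, Fr\"ohlich and Spencer~\cite{BFS82}, with $V$ in the role of local time. The use of the joint generator of a walk and its local time is familiar from Bauerschmidt, Helmuth and Swan~\cite{BHS21}. Lemma~\ref{lem:ghs} is obtained by the duplication argument of Ellis and Monroe~\cite{EM75}, and Gaussian bounds such as~\eqref{eq:gauss} go back to Newman~\cite{New75}. Our contribution is Theorem~\ref{thm:field} and its use for large deviations.

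\paragraph{Scope of the Method.}
The argument needs a scalar ferromagnetic interaction and a convex classical action. It therefore does not serve the wider aim of~\cite{KM24}, which is a method that could extend to models such as gauge theories.

\paragraph{Organisation of this Article.}
Section~\ref{sec:field} proves the approximate field equation. Section~\ref{sec:laplace} deduces the asymptotics of the Laplace transform, and Section~\ref{sec:ldp} the LDP. Appendix~\ref{app:bfs} reproduces the bound of~\cite{BFS83b} on the two-point function in the form we need. Appendix~\ref{app:dynamics} compares \eqref{eq:counter} with the counterterm of the dynamics.

\subsection{Notations, Conventions and Preliminaries}

Constants written $c$ or implied by $\lesssim$ never depend on $N$ or $\eps$. They may depend on $m$, $c_*$ and regularity exponents. On $\T_N$, the norms $\|\cdot\|_p$, the pairing $(\cdot,\cdot)_N$, convolutions and the action of kernels on functions are all defined using $\int$, which has total mass one. We write $|x|$ for the distance to $0$ on the torus, and use the standard bounds
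\begin{equation}\label{eq:green}
0\le C(x)\lesssim(|x|+N^{-1})^{-1},\qquad
0\le\hat C(k)\lesssim(1+|k|^2)^{-1}\quad\text{for }k\in\Z^3\cap(-\tfrac N2,\tfrac N2]^3 .
\end{equation}

On $\T^3$, the Littlewood--Paley blocks are $\Delta_j\phi=k_j*\phi$ for $j\ge-1$, where $k_j$ is smooth, $\|k_j\|_1\lesssim1$ and $\|k_j\|_\infty\lesssim2^{3j}$. The space $\CC^\alpha$ is the completion of $C^\infty(\T^3)$ under $\|\phi\|_{\CC^\alpha}=\sup_j2^{j\alpha}\|\Delta_j\phi\|_\infty$. If $\beta>\alpha$, the sets $\{\|\phi\|_{\CC^\beta}\le M\}$ are compact in $\CC^\alpha$. Bernstein's inequality states that $\|\Delta_j\phi\|_\infty\lesssim2^{3j/p}\|\Delta_j\phi\|_p$, uniformly in $p\ge1$. See~\cite[Ch.~2]{BCD11}.

\section{The Mean Field Almost Solves the Classical Equation}\label{sec:field}

In this section $N$ and $\hbar>0$ are fixed, and $r$ is \emph{any} real number. Given $h:\T_N\to\R$ and $V:\T_N\to[0,\infty)$, let $\av{\cdot}_{h,V}$ be the expectation under the probability measure proportional to
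\[
\exp\Big(\frac1\hbar\int\Big(h\phi-\frac12V\phi^2\Big)\Big)\,\mu_{\eps,N}(\mathrm{d}\phi),
\]
and let $\av{\cdot\,;\cdot}_{h,V}$ be the covariance. Define
\[
G(x)=\hbar^{-1}\av{\phi_0\phi_x}_{0,0},\qquad \chi=\int G,\qquad B=\int G^2 .
\]
The aim of the section is the following estimate.

\begin{theorem}\label{thm:field}
For every $h:\T_N\to\R$, the mean $u(x)=\av{\phi_x}_{h,0}$ satisfies
\[
\big\|u-G*(h-u^3)\big\|_\infty\le9\hbar\,\chi^4B\,\|h\|_\infty^3 .
\]
\end{theorem}

For the proof we fix $h$, put $K=\chi\|h\|_\infty$, and let $V$ vary. The quantities
\begin{align*}
u(x)&=\av{\phi_x}_{h,V}, & \Gamma^h(x,y)&=\hbar^{-1}\av{\phi_x;\phi_y}_{h,V},\\
g(x)&=\int\Gamma^0(x,y)\dd y, & T(x,y)&=\hbar^{-1}\av{\phi_x^2;\phi_y}_{h,V}
\end{align*}
are smooth functions of $V$, although the notation does not show it. By contrast, $G$, $\chi$, $B$ and $K$ do not depend on $V$.

\subsection{Correlation Inequalities}

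\begin{lemma}\label{lem:dss}
For all $h$, all $V\ge0$ and all $x,y\in\T_N$,
\[
0\le\Gamma^h(x,y)\le\Gamma^0(x,y)\le G(x-y).
\]
\end{lemma}

These three bounds are known. The first is the FKG inequality, and the last follows from the second Griffiths inequality $\av{\phi_x\phi_y;\phi_z^2}_{0,V}\ge0$; see~\cite[Ch.~4]{GJ87}. The middle one is due to Ding, Song and Sun~\cite[Cor.~1.3 and Rem.~1.5]{DSS23}. It is stated in~\cite[Sec.~2]{BD24} for $\phi^4$ measures with an arbitrary source and an arbitrary quadratic form whose off-diagonal entries are non-positive, which covers our setting.

The mean vanishes at zero source, so $u=\int_0^1\Gamma^{sh}h\dd s$. Lemma~\ref{lem:dss} therefore gives
\begin{equation}\label{eq:u}
0<g\le\chi,\qquad |u|\le G*|h|,\qquad |u|\le\|h\|_\infty\,g\le K .
\end{equation}
We also need a version of the GHS inequality for sources of either sign.

\begin{lemma}\label{lem:ghs}
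One has $|\av{\phi_x^2;\phi_y}_{h,V}|\le2\av{\phi_x}_{|h|,V}\av{\phi_x;\phi_y}_{h,V}$. In particular,
\begin{equation}\label{eq:T}
|T(x,y)|\le2K\,G(x-y).
\end{equation}
\end{lemma}

\begin{proof}
Take four independent fields with the same $V$: two fields $\phi^1,\phi^2$ with source $|h|$, and two fields $\phi^3,\phi^4$ with source $h$. Make the orthogonal change of variables
\[
a+b=\phi^1+\phi^2,\qquad a-b=\phi^3+\phi^4,\qquad p-q=\phi^1-\phi^2,\qquad p+q=\phi^3-\phi^4 .
\]
The quadratic part of the total action keeps its form. The source term becomes $(|h|+h)a+(|h|-h)b$. From $8(s^4+t^4)=(s+t)^4+6(s+t)^2(s-t)^2+(s-t)^4$ we find
\[
\sum_{i=1}^4(\phi^i)^4=P(a^2,b^2,p^2,q^2)-6\,abpq
\]
for a polynomial $P$. The joint density is thus the product of a positive function that is even in each of the variables $a_z,b_z,p_z,q_z$ separately, and the exponential of a polynomial with non-negative coefficients. Expanding this exponential shows that every monomial in these variables has non-negative expectation. (The series is dominated by the density evaluated at the absolute values of the variables.)

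Apply this to $2a_x(p+q)_x(p+q)_y$ and to $2b_x(p+q)_x(p+q)_y$. For both signs,
\begin{align*}
0&\le\mathbb E\Big[\big((\phi^1_x+\phi^2_x)\pm(\phi^3_x+\phi^4_x)\big)(\phi^3_x-\phi^4_x)(\phi^3_y-\phi^4_y)\Big]\\
&=4\av{\phi_x}_{|h|,V}\av{\phi_x;\phi_y}_{h,V}\pm2\av{\phi_x^2;\phi_y}_{h,V}.
\end{align*}
This is the first claim. The second follows from Lemma~\ref{lem:dss} and from \eqref{eq:u} for the source $|h|$.
\end{proof}

\subsection{A Maximum Principle}

Write $\partial_x=N^3\,\partial/\partial V(x)$ for the derivative with respect to the mass at $x$. Then
\begin{equation}\label{eq:dV}
\partial_xu(y)=-\tfrac12T(x,y).
\end{equation}
For a smooth function $F$ of $(x,V)$, define
\[
\LL F(x)=AF(x)+\big(r+V(x)+\av{\phi_x^2}_{0,V}\big)F(x)-2\hbar\,\partial_xF(x).
\]
This operator does not depend on $h$.

The derivative of the density with respect to $\phi_x$ integrates to zero, which means that
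\[
Au(x)+(r+V(x))u(x)+\av{\phi_x^3}_{h,V}=h(x).
\]
By \eqref{eq:dV}, $\av{\phi_x^3}_{h,V}=\av{\phi_x^2}_{h,V}\,u(x)-2\hbar\,\partial_xu(x)$. Hence
\begin{equation}\label{eq:Lu}
\LL u=h-Du,\qquad\text{where}\quad D(x)=\av{\phi_x^2}_{h,V}-\av{\phi_x^2}_{0,V}.
\end{equation}
Applying $N^3\,\partial/\partial h(y)$ to this identity gives
\begin{equation}\label{eq:LGamma}
\LL\,\Gamma^h(\cdot,y)=\delta_y-D\,\Gamma^h(\cdot,y)-u\,T(\cdot,y).
\end{equation}
At $h=0$ both $D$ and $u$ vanish, so
\begin{equation}\label{eq:fund}
\LL\,\Gamma^0(\cdot,y)=\delta_y,\qquad\LL g=1 .
\end{equation}
We have no control on the zeroth-order coefficient of $\LL$. The positive supersolution $g$ makes such control unnecessary.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $f:\T_N\to[0,\infty)$ be independent of $V$. Let $F$ be a smooth function on $\T_N\times[0,\infty)^{\T_N}$ such that $F/g$ is bounded above. If $\LL F\le f$ everywhere, then $F\le G*f$ everywhere.
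\end{lemma}

\begin{proof}
Set $\rho=(F-\Gamma^0f)/g$. This function is bounded above, and $\LL(g\rho)\le0$ by \eqref{eq:fund}. For $\eta>0$, the function $\rho-\eta\int V$ attains its maximum at some $(x,V)$. At this point $\rho(y)\le\rho(x)$ for all $y$. Also $\partial_x\rho(x)\le\eta$, because $V(x)$ can always be increased. Using $\LL g=1$ and $0<g\le\chi$, we obtain
\[
0\ge\LL(g\rho)(x)=\rho(x)+N^2\sum_{y\sim x}g(y)\big(\rho(x)-\rho(y)\big)-2\hbar\,g(x)\,\partial_x\rho(x)\ge\rho(x)-2\hbar\chi\eta .
\]
So $\rho-\eta\int V\le2\hbar\chi\eta$ at the maximum, and hence everywhere. Letting $\eta\to0$ gives $\rho\le0$, that is, $F\le\Gamma^0f\le G*f$.
\end{proof}

The theorem follows from two applications of this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:field}]
\emph{Step 1: $D$ is close to $u^2$.} By the definition of $D$,
\[
D=u^2-\hbar R,\qquad\text{where}\quad R(x)=\Gamma^0(x,x)-\Gamma^h(x,x)\ge0 .
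\]
In particular $D\le K^2$. Fix $y$ and let $F=\Gamma^0(\cdot,y)-\Gamma^h(\cdot,y)$, so that $F\le N^3g$. By \eqref{eq:LGamma}, \eqref{eq:fund}, Lemma~\ref{lem:dss} and \eqref{eq:T},
\[
\LL F=D\,\Gamma^h(\cdot,y)+u\,T(\cdot,y)\le3K^2G(\cdot-y).
\]
Lemma~\ref{lem:max} gives $F(y)\le3K^2\,(G*G)(0)$. As $G$ is even, this says that
\begin{equation}\label{eq:R}
0\le R\le3K^2B\qquad\text{for all }V\ge0 .
\end{equation}

\emph{Step 2: the field equation.} Now let $F=u-\Gamma^0(h-u^3)$. By \eqref{eq:u}, $|F|\le(2\|h\|_\infty+K^3)g$. The product rule, \eqref{eq:fund} and \eqref{eq:dV} give
\begin{align*}
\LL\big[\Gamma^0(h-u^3)\big](x)&=h(x)-u(x)^3+2\hbar\int\Gamma^0(x,y)\,\partial_x\big(u(y)^3\big)\dd y\\
&=h(x)-u(x)^3-3\hbar\int\Gamma^0(x,y)\,u(y)^2\,T(x,y)\dd y .
\end{align*}
By \eqref{eq:Lu}, $\LL u=h-u^3+\hbar Ru$. Subtracting,
\[
\LL F(x)=\hbar R(x)u(x)+3\hbar\int\Gamma^0(x,y)\,u(y)^2\,T(x,y)\dd y .
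\]
The first term is at most $3\hbar K^3B$ in absolute value by \eqref{eq:R}. The second is at most $6\hbar K^3B$ by Lemma~\ref{lem:dss} and \eqref{eq:T}. Lemma~\ref{lem:max}, applied to $\pm F$ with the constant $f=9\hbar K^3B$, yields $|F|\le9\hbar\chi K^3B$. At $V=0$ this is the claim.
\end{proof}

\section{The Laplace Transform of the \texorpdfstring{$\boldsymbol{\Phi^4_3}$}{Phi43} Measure}\label{sec:laplace}

From here on, $V=0$ and $r$ is given by \eqref{eq:counter}. For $h\in C^\infty(\T^3)$, set
\[
W_\eps(h)=\hbar\log\int e^{\phi(h)/\hbar}\,\mu_\eps(\mathrm{d}\phi),\qquad
\sS^*(h)=\sup_{w\in H^1}\big\{(h,w)-\sS(w)\big\},
\]
where $(\cdot,\cdot)$ is the inner product of $L^2(\T^3)$.

\begin{proposition}\label{prop:laplace}
There is $\eps_0>0$ such that, for all $\eps\le\eps_0$, $h\in C^\infty(\T^3)$ and $\ell>0$,
\begin{align}
W_\eps(h)&\lesssim\|h\|_1\big(\ell^2\|h\|_\infty+\ell^{-1}\|h\|_1\big),\label{eq:gauss}\\
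|W_\eps(h)-\sS^*(h)|&\le c_h\,\hbar .\label{eq:limit}
\end{align}
The constant $c_h$ depends on $h$ only through an upper bound for $\|h\|_\infty$.
\end{proposition}

Thus the Laplace transform equals $e^{\sS^*(h)/\hbar}$ up to a factor between $e^{-c_h}$ and $e^{c_h}$. The proof needs two lemmas. The first is the estimate of Brydges, Fr\"ohlich and Sokal, which we prove in Appendix~\ref{app:bfs}.

\begin{lemma}\label{lem:bfs}
There is $\eps_0>0$ such that $\|G-C\|_\infty\lesssim\hbar$ for all $\eps\le\eps_0$ and all $N$. By \eqref{eq:green}, it follows that $G(x)\lesssim(|x|+N^{-1})^{-1}$ and $\chi+B\lesssim1$.
\end{lemma}

\begin{lemma}\label{lem:classical}
For $h\in C^\infty(\T^3)$, the supremum defining $\sS^*(h)$ is attained at a unique $w_h$. This function is smooth and solves
\begin{equation}\label{eq:EL}
(m^2-\Delta)w_h+w_h^3=h .
\end{equation}
Moreover, $\frac{\mathrm d}{\mathrm dt}\sS^*(h+tf)=(f,w_{h+tf})$ for all $f\in C^\infty(\T^3)$.
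\end{lemma}

\begin{proof}
On $H^1$, which embeds in $L^6$, the action is continuous, strictly convex and coercive. So there is a unique maximiser, and it solves \eqref{eq:EL} weakly. Since $w_h^3\in L^2$, we have $w_h\in H^2$. Since $H^k$ is an algebra for $k\ge2$, iteration gives smoothness.

Subtract the equations for $h+f$ and $h$, and test against $w_{h+f}-w_h$. The cube is increasing, so $m^2\|w_{h+f}-w_h\|_2\le\|f\|_2$. By the definition of $\sS^*$,
\[
(f,w_h)\le\sS^*(h+f)-\sS^*(h)\le(f,w_{h+f}).
\]
These two facts give the derivative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:laplace}]
Restrict $h$ to $\T_N$ and write $u^h(x)=\av{\phi_x}_{h,0}$. The lattice analogue of $W_\eps$ is
\begin{equation}\label{eq:WN}
W_{\eps,N}(h)=\hbar\log\av{e^{(h,\phi)_N/\hbar}}_{0,0}=\int_0^1(h,u^{sh})_N\dd s .
\end{equation}
By \eqref{eq:u}, it is at most $\|h\|_1\,\|G*|h|\|_\infty$. Split the convolution at distance $\ell\ge N^{-1}$. Lemma~\ref{lem:bfs} gives $\int_{|x|\le\ell}G\lesssim\ell^2$, and $G(x)\lesssim\ell^{-1}$ for $|x|>\ell$. This proves \eqref{eq:gauss} for $W_{\eps,N}$, with lattice norms. The same bound for $2h$ shows that $e^{(h,\phi)_N/\hbar}$ has second moments bounded in $N$. By uniform integrability, $W_{\eps,N}(h)\to W_\eps(h)$ along the sequence that defines $\mu_\eps$. The lattice norms of $h$ converge to the continuum ones, so \eqref{eq:gauss} follows.

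In the rest of the proof, constants may depend on a bound for $\|h\|_\infty$. Fix $s\in[0,1]$ and put
\[
u=u^{sh},\qquad v=C*(sh-u^3),\qquad w=w_{sh}|_{\T_N}.
\]
By \eqref{eq:u}, Theorem~\ref{thm:field} and Lemma~\ref{lem:bfs}, we have $\|u\|_\infty\lesssim1$ and $\|u-v\|_\infty\lesssim\hbar$. Uniformly on $\T_N$, therefore,
\[
Av+v^3=sh+v^3-u^3=sh+O(\hbar).
\]
Since $w_{sh}$ is a smooth solution of \eqref{eq:EL}, we also have $Aw+w^3=sh+o(1)$ uniformly on $\T_N$ as $N\to\infty$. Subtracting and testing against $v-w$ gives $m^2\|v-w\|_2\le O(\hbar)+o(1)$. Consequently,
\[
\limsup_{N\to\infty}\big|(h,u^{sh})_N-(h,w_{sh})\big|\lesssim\hbar ,
\]
with a constant independent of $s$. The quantity inside the absolute value is bounded uniformly in $s$ and $N$, so Fatou's lemma allows us to integrate over $s$. Since $\sS^*(h)=\int_0^1(h,w_{sh})\dd s$ by Lemma~\ref{lem:classical}, comparison with \eqref{eq:WN} proves \eqref{eq:limit}.
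\end{proof}

\section{LDP for the \texorpdfstring{$\boldsymbol{\Phi^4_3}$}{Phi43} Measure}\label{sec:ldp}

We deduce Theorem~\ref{thm:main} from the following form of the G\"artner--Ellis theorem. It is \cite[Cor.~4.6.14]{DZ98} for the weak topology $\sigma(X,Y)$, combined with \cite[Cor.~4.2.6]{DZ98} to pass to the norm topology.

\begin{theorem}[G\"artner--Ellis]\label{thm:GE}
Let $X$ be a separable Banach space, and let $Y\subset X^*$ be a linear subspace that separates points. Suppose that the Borel probability measures $(\nu_\hbar)$ on $X$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every $L>0$ there is a compact set $\mathcal K\subset X$ with $\limsup_{\hbar\to0}\hbar\log\nu_\hbar(X\setminus\mathcal K)\le-L$.
\item The limit $W(h)=\lim_{\hbar\to0}\hbar\log\int e^{h(\phi)/\hbar}\,\nu_\hbar(\mathrm{d}\phi)$ exists and is finite for all $h\in Y$, and $W$ is Gateaux differentiable on $Y$.
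\end{enumerate}
Then $(\nu_\hbar)$ satisfies the LDP on $X$ at speed $\hbar$, with the good rate function $\phi\mapsto\sup_{h\in Y}\{h(\phi)-W(h)\}$.
\end{theorem}

Only property (a), exponential tightness, remains to be checked.

\begin{lemma}[Tail bound]\label{lem:tail}
Let $\beta<-\frac12$. For all small $\eps$ and all $M>0$,
\[
\mu_\eps\big(\|\phi\|_{\CC^\beta}>M\big)\le(c/M)^{1/\hbar}.
\]
\end{lemma}

\begin{proof}
Put $p=1/\hbar$, and take $\eps\le\eps_0$ so small that $p\ge1$ and $p(\beta+\frac12)\le-4$. For $h=\pm2^{-j/2}k_j(x-\cdot)$, the bound \eqref{eq:gauss} with $\ell=2^{-j}$ gives $W_\eps(h)\lesssim1$, uniformly in $j$ and $x$. Since $|t|^p\le e^{pt}+e^{-pt}$, it follows that
\[
\int|\Delta_j\phi(x)|^p\,\mu_\eps(\mathrm{d}\phi)\le c^p\,2^{jp/2}.
\]
Integrate over $x$, apply Bernstein's inequality and sum over $j$. With constants independent of $p$,
\[
\int\|\phi\|_{\CC^\beta}^p\,\mu_\eps(\mathrm{d}\phi)\le c_1^p\sum_{j\ge-1}2^{j(3+p(\beta+1/2))}\le c_2^p .
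\]
Markov's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\sS(0)=0$. The sublevel sets of $\sS$ are closed, bounded and convex in $H^1$, hence weakly compact. Bernstein's inequality gives $\|\phi\|_{\CC^{-1/2}}\lesssim\|\phi\|_{H^1}$, so $H^1$ embeds compactly in $\CC^\alpha$. This proves (i).

Take $X=\CC^\alpha$ and $Y=C^\infty(\T^3)$. Lemma~\ref{lem:tail}, with $\alpha<\beta<-\frac12$, shows that $\mu_\eps(X)=1$ for small $\eps$ and that (a) holds. By \eqref{eq:limit} and Lemma~\ref{lem:classical}, (b) holds with $W=\sS^*$. The action is convex, and by (i) it is lower semicontinuous for $\sigma(X,Y)$. The Fenchel--Moreau theorem therefore identifies the rate function in Theorem~\ref{thm:GE} as $\sS$. Since $\eps^2=2\hbar$, we obtain (ii) and (iii).
\end{proof}

\appendix

\section{The Two-Point Function at Zero Source}\label{app:bfs}

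The argument in this appendix is that of Brydges, Fr\"ohlich and Sokal~\cite{BFS83b}. We include it to cover the torus and the shift $\sigma$.

The field $\hbar^{-1/2}\phi$ has the law \eqref{eq:lattice} with the prefactor $1/\hbar$ removed and with quartic term $\frac\hbar4\phi^4$. Its two-point function is $G$. For any $r\in\R$, the skeleton inequalities~\cite{BFS83a} and integration by parts give the pointwise bounds
\begin{equation}\label{eq:skeleton}
-54\hbar^3\,C*Q*G\;\le\;G-C+\big(r+3\hbar G(0)\big)\,C*G-6\hbar^2\,C*G^3*G\;\le\;0,
\end{equation}
where $Q=G\cdot(G^2*G^2)$ and powers are taken pointwise. This is \cite[(5.12)--(5.13)]{BFS83b}; for the statement on the torus see~\cite[Sec.~4.2]{BD24}.

\begin{proof}[Proof of Lemma~\ref{lem:bfs}]
Assume $\hbar\le1$. Set $E=G-C$, $\theta=\|E\|_\infty$ and $J=C^3-(\int C^3)\,\delta_0$. Inserting \eqref{eq:counter} into \eqref{eq:skeleton} gives
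\[
|E|\le|3\hbar E(0)+\sigma|\,C*G+6\hbar^2\,\big|C*(G^3-C^3+J)*G\big|+54\hbar^3\,C*Q*G .
\]
By \eqref{eq:green}, $\|C\|_{5/2}\lesssim1$, and so $\|G\|_2\le\|G\|_{5/2}\lesssim1+\theta$. Young's inequality then yields
\begin{equation}\label{eq:theta}
\theta\lesssim(1+\theta)\Big(\hbar(1+\theta)+\hbar^2\|G^3-C^3\|_1+\hbar^2\|C*J\|_2+\hbar^3\|Q\|_1\Big).
\end{equation}
For two of these norms, we have
\[
\|G^3-C^3\|_1\le\theta\int(G^2+GC+C^2)\lesssim(1+\theta)^3,\qquad
\|Q\|_1\le\|G\|_{5/2}\|G^2\|_{5/4}^2\lesssim(1+\theta)^5 .
\]
For the third, Parseval's identity and \eqref{eq:green} give
\[
\|C(\cdot-z)-C\|_2^2\lesssim|z|^{1/2}\sum_{k\in\Z^3}\frac{|k|^{1/2}}{(1+|k|^2)^2}\lesssim|z|^{1/2},
\]
and therefore
\[
\|C*J\|_2\le\int C(z)^3\,\|C(\cdot-z)-C\|_2\dd z\lesssim\int(|z|+N^{-1})^{-11/4}\dd z\lesssim1 .
\]
Thus \eqref{eq:theta} implies $\theta\le c_0\hbar(1+\theta)^6$, where $c_0$ depends only on $m$ and $c_*$.

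Now fix $N$ and suppose that $64c_0\hbar<1$. Replace $(\hbar,\sigma)$ by $(s\hbar,s\sigma)$ for $s\in[0,1]$ in the law of the rescaled field, and call the resulting error $\theta(s)$. This function is continuous by dominated convergence. It vanishes at $s=0$, where the law is Gaussian with covariance $C$. It satisfies $\theta(s)\le c_0\hbar(1+\theta(s))^6$, so it never equals $1$. Hence $\theta(1)<1$, and then $\theta(1)\le64c_0\hbar$.
\end{proof}

\section{The Lattice and Dynamical Normalisations}\label{app:dynamics}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It checks that the measures of~\cite{KM24} are among those covered by the theorem.

In~\cite{KM24}, $\mu_\eps$ is the invariant measure of the limit as $\kappa\to0$ of
\[
\partial_t\varphi=(\Delta-m^2)\varphi-\varphi^3+\big(3\eps^2C^{(1)}_\kappa-9\eps^4C^{(2)}_\kappa\big)\varphi+\eps\xi_\kappa .
\]
Here $\xi_\kappa$ is mollified space-time white noise, and the $C^{(i)}_\kappa$ are the constants of~\cite[Sec.~10.5]{Hai14}, which do not depend on $\eps$. The invariant measure is unique by~\cite{HM18b,HS22}.

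The process $\varphi/\eps$ has unit noise and coupling constant $\lambda=\eps^2=2\hbar$. Hairer and Matetski~\cite[Thm.~1.1, Cor.~1.3 and Sec.~7]{HM18a} prove that it is the limit of the Langevin dynamics on dyadic lattices with counterterm $3\lambda c_1-9\lambda^2c_2$. They also prove that, for small $\lambda$, the limit of the lattice equilibria is invariant for it. After multiplying the field by $\eps$, these equilibria are the measures \eqref{eq:lattice} with
\[
r=-3\lambda c_1+9\lambda^2c_2 .
\]
The constants $c_1,c_2$ do not depend on $\lambda$ and are defined in~\cite[(7.6)]{HM18a} from a truncation of the lattice heat kernel. Changing their finite parts, or replacing that kernel by $p_t=e^{-tA}\delta_0$, alters them by amounts bounded in $N$. Put $q_t=\frac12\int_t^\infty p_s\dd s$, so that $q_0=\frac12C$ and $p_t=-2\partial_tq_t$. Up to bounded terms,
\[
c_1=\int_0^\infty\!\!\int p_t^2\dd t=\frac12C(0),\qquad
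c_2=2\int_0^\infty\!\!\int p_t\,q_t^2\dd t=\frac43\int q_0^3=\frac16\int C^3 .
\]
Hence $r=-3\hbar C(0)+6\hbar^2\int C^3+O(\hbar)$ uniformly in $N$, which is \eqref{eq:counter}.

\end{document}
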